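# An explicit construction of prescribed discontinuities in the maximum modulus set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardo-Simón and Sixsmith proved that the maximum modulus set of a function in the Eremenko–Lyubich class can have discontinuities at any prescribed sequence of radii tending to infinity. We give a short elementary proof based on an explicit formula. It determines the maximum modulus set exactly outside a small disc, and it gives finite order whenever the radii have finite exponent of convergence. A variant answers their question about functions of order zero.

## 1. Introduction

For an entire function $f$, let
$$M(r,f)=\max_{|z|=r}|f(z)|,\qquad \mathcal M(f)=\{z\in\mathbb C:|f(z)|=M(|z|,f)\}.$$
The set $\mathcal M(f)$ has a *discontinuity at* $r>0$ if one of its components contains a point of modulus $r$ and no point of smaller modulus. The *Eremenko–Lyubich class* $\mathcal B$ consists of the transcendental entire functions whose set of singular values is bounded.

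### Previous results

Hardy [H] gave an entire function whose maximum modulus set has infinitely many discontinuities. Tyler [T] gave one for which it has infinitely many isolated points. Both functions have infinite order and lie outside $\mathcal B$. The strongest result on prescribing discontinuities is the following.

**Theorem A** (Pardo-Simón and Sixsmith [PS1, Theorems 1.2 and 1.3]). *Let $(r_n)$ be an increasing sequence of positive numbers tending to infinity. There is $f\in\mathcal B$ such that $\mathcal M(f)$ has a discontinuity at every $r_n$. If $r_{n+1}>Cr_n$ for some $C>1$ and all $n$, then $f$ can be chosen of finite order.*

The proof in [PS1] builds a winding tract depending on infinitely many parameters. It estimates the Riemann map of the tract by hyperbolic geometry, and obtains an entire function from Rempe's approximation theorem [R]. The parameters are then selected using Carathéodory's kernel theorem and an argument from algebraic topology. Finite order comes from Ahlfors' distortion theorem.

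In recent work on related problems [PS3], the same authors shorten the selection step by using the Poincaré–Miranda theorem, while keeping the tracts and the approximation theorem. In [PS2] they give an elementary construction for *finitely many* radii, using polynomials. I know of no earlier proof of Theorem A that avoids tracts and approximation.

### What is new

We prove the following stronger statement directly.

**Theorem 1.** *Let $0<R<r_1<r_2<\cdots$ with $r_n\to\infty$. There is $f\in\mathcal B$ such that*
$$\mathcal M(f)\cap\{|z|\ge R\}=(-\infty,-R]\cup\{r_1,r_2,\dots\}.\tag{1}$$
*If $\sum r_n^{-p}<\infty$ for some $p>0$, then $f$ can be chosen of finite order.*

By (1), each $\{r_n\}$ is a component of $\mathcal M(f)$, so there is a discontinuity at $r_n$. Repeated terms in Theorem A can be discarded, and $r_{n+1}>Cr_n$ implies $\sum 1/r_n<\infty$. Thus Theorem 1 contains both parts of Theorem A. It also gives finite order for sequences such as $r_n=n$.

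The function is
$$f(z)=e^{g(z)}\left(e^{g(z)}-\frac{u(g(z))}{z}\right),\tag{2}$$
where $g$ is an even function with non-negative Taylor coefficients and $u$ is an explicit product vanishing at the points $g(r_n)$. The radii enter as zeros of $u$, so no parameters have to be adjusted. There is no conformal mapping, approximation theory or algebraic topology. The deepest tool is Montel's theorem that a locally bounded family is normal, and the finite order case does not need even that.

The complete proof is in Sections 2 and 3. Section 4 gives three complements:

- The isolated points can be replaced by jumps between intervals, as in Hardy's example.
- The summability condition is necessary for a function of finite order to satisfy (1).
- Outside $\mathcal B$, order zero is possible. This answers a question in [PS1, Section 1].

The idea of letting an odd perturbation of an even function decide between $r$ and $-r$ is Hardy's. The use of a square to obtain isolated points is Tyler's. Both ideas are used for polynomials in [PS2]. The contribution here is a perturbation that accommodates an arbitrary infinite sequence and keeps the singular values bounded.

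## 2. The auxiliary function

By rescaling the variable, we assume from now on that $R=2$.

**Lemma 2.** *There is an entire function $g$ such that*

- **(a)** $g(z)=z^2+\sum_{k\ge2}b_kz^{2k}$ *with all* $b_k\ge0$;
- **(b)** $|g'(z)|\ge2$ *whenever* $|z|\ge2$ *and* $\operatorname{Re}g(z)>0$;
- **(c)** $g(r_n)\ge n^3$ *for all large* $n$.

*If $\sum r_n^{-p}<\infty$ for some $p>0$, then $g$ can be taken to be a polynomial.*

*Proof.* If $S=\sum r_n^{-p}<\infty$, then $nr_n^{-p}\le S$. So $g(z)=z^2+z^{2d}$ works for any integer $d\ge2$ with $2d>3p$.

In general we compose exponentials. Let $\mathcal A$ be the set of entire functions $\phi(z)=z+O(z^2)$ with non-negative Taylor coefficients such that
$$\operatorname{Re}\phi(z)>0\quad\Longrightarrow\quad \operatorname{Re}z>0\ \text{ and }\ |\phi'(z)|\ge1 .$$
This set is closed under composition and under the rescalings $\phi\mapsto a\phi(\cdot/a)$ with $a>0$. It contains $E(z)=e^z-1$, because $\operatorname{Re}E(z)>0$ implies $|e^z|>1$. On $[0,\infty)$, every $\phi\in\mathcal A$ is increasing and satisfies $\phi(x)\ge x$.

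We use two elementary inequalities:
$$\frac1{E(x)}\ge\frac1x-1\quad(x>0),\qquad E\Big(\frac4{k+1}\Big)\ge\frac4k\quad(k\ge1).$$
The first is trivial for $x\ge1$ and follows from $e^x\le1/(1-x)$ for $x<1$. The second follows from $E(x)\ge x+x^2/2$. For the $N$-th iterate they give $1/E^{\circ N}(x)\ge 1/x-N$ and $E^{\circ N}(4/N)\ge E(4)>1$.

For $j\ge1$, choose a positive integer $N_j$ such that $N_j\ge n^3$ whenever $r_n^2<2^{j+3}$. Put $a_j=2^jN_j$ and $\phi_j(z)=a_jE^{\circ N_j}(z/a_j)$. Then $\phi_j\in\mathcal A$, and
$$\frac1{\phi_j(x)}\ge\frac1x-2^{-j}\quad(x>0),\qquad \phi_j(2^{j+2})\ge N_j.\tag{3}$$

Let $G_m=\phi_1\circ\dots\circ\phi_m\in\mathcal A$. For $m>j$, the first inequality in (3) gives
$$\frac{1}{(\phi_{j+1}\circ\dots\circ\phi_m)(2^{j-1})}\ge 2^{1-j}-\sum_{i>j}2^{-i}=2^{-j}.$$
Hence $|G_m(z)|\le G_m(2^{j-1})\le G_j(2^j)$ for $|z|\le2^{j-1}$. By Montel's theorem, a subsequence of $(G_m)$ converges locally uniformly to an entire function $G(z)=z+O(z^2)$ with non-negative coefficients.

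Passing to the limit, we have $|G'|\ge1$ wherever $\operatorname{Re}G>0$. Also $G(2^{j+2})\ge N_j$, since $G_m\ge\phi_j$ on $[0,\infty)$ for $m\ge j$.

Set $g(z)=G(z^2)$. Then (a) and (b) hold. If $r_n^2\ge8$, choose $j\ge1$ with $2^{j+2}\le r_n^2<2^{j+3}$. Then $g(r_n)\ge N_j\ge n^3$, which is (c). ∎

## 3. Proof of Theorem 1

### Step 1. The function

Take $g$ from Lemma 2 and put $r_0=0$. For $n\ge0$ let
$$t_n=\frac1{2(n+1)(n+2)},\qquad q_n=e^{-t_ng(r_n)}.$$
Then $\sum t_n=1/2$, and $\sum q_n<\infty$ by (c). So the product
$$u(w)=\prod_{n=0}^\infty\left(\frac{1-q_ne^{t_nw}}{1+q_n}\right)^2\tag{4}$$
converges absolutely and locally uniformly in $\mathbb C$. On the real line $u\ge0$, and the real zeros of $u$ are exactly the points $g(r_n)$, $n\ge0$.

When multiplied out, each partial product is a finite sum $\sum\alpha_ie^{\lambda_iw}$ with $\sum|\alpha_i|\le1$ and $0\le\lambda_i\le1$. Differentiating and passing to the limit gives
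$$|u^{(k)}(w)|\le\max\{1,|e^w|\}\qquad(k\ge0,\ w\in\mathbb C).\tag{5}$$

Define $f$ by (2). It is entire because $u(g(0))=0$. It is transcendental because $f(-r)\ge e^{2r^2}$ for $r>0$. By (a) and (5), $M(r,f)\le\frac32e^{2g(r)}$ for $r\ge2$. So $f$ has finite order when $g$ is a polynomial.

### Step 2. The maximum modulus set

By (5), the real numbers $c_k=u^{(k)}(0)$ lie in $[-1,1]$. Expanding the bracket in (2) in powers of $g(z)$ gives
$$f(z)=e^{g(z)}\sum_{k=0}^\infty\frac{g(z)^k}{k!}\Big(1-\frac{c_k}z\Big).\tag{6}$$
In particular, $f(r)$ and $f(-r)$ are positive for $r\ge2$.

Let $z=x+iy$ with $|z|=r\ge2$, and choose $s\in\{r,-r\}$ with $sx\ge0$. Then $|s-x|=y^2/(r+|x|)\le y^2/2$. So for $c\in[-1,1]$,
$$|z-c|^2=(s-c)^2+2c(s-x)\le(s-c)^2+|c|\,y^2.\tag{7}$$
Since $|s-c|\ge1$, the right side is at most $(s-c)^2e^{2y^2}$. Therefore
$$\Big|1-\frac cz\Big|\le e^{y^2}\Big(1-\frac cs\Big).$$
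By (a) and the identity $\operatorname{Re}z^2=s^2-2y^2$, we also have
$$|g(z)|\le g(s),\qquad \operatorname{Re}g(z)\le g(s)-2y^2.$$
Inserting these three bounds into (6) yields
$$|f(z)|\le e^{-y^2}f(s).$$
So the maximum of $|f|$ on $|z|=r$ can be attained only at $r$ or $-r$. Since $g$ is even,
$$f(-r)-f(r)=\frac2r\,e^{g(r)}u(g(r)).\tag{8}$$
This is non-negative. As $g$ is strictly increasing on $[0,\infty)$, it vanishes exactly when $r$ is one of the $r_n$. This proves (1).

### Step 3. The singular values

Let $K=M(2,f)+2$. We claim that
$$|f(z)|>K\quad\Longrightarrow\quad|f'(z)|\ge1.\tag{9}$$
Suppose $|f(z)|>K$ and write $w=g(z)$. Then $|z|>2$ by the maximum principle. Also $\operatorname{Re}w>0$, since otherwise (5) would give $|f(z)|\le3/2$. Now
$$f'(z)=g'(z)\,e^w\left(2e^w-\frac{u(w)+u'(w)}z\right)+\frac{e^wu(w)}{z^2}.$$
By (5), the bracket has modulus at least $|e^w|$, and the last term has modulus at most $|e^{2w}|/4$. So (b) gives $|f'(z)|\ge(2-\frac14)|e^{2w}|>1$, proving (9).

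We finish with the standard continuation argument. Let $D$ be an open disc in $\{|\zeta|>K\}$, and let $z_0$ be any point with $f(z_0)\in D$. By (9), $f$ has a local inverse $\psi$ sending $f(z_0)$ to $z_0$. Continue $\psi$ along a segment in $D$ starting at $f(z_0)$.

As long as the continuation exists, (9) gives $|\psi'|\le1$. At a first obstruction $\zeta^*$, therefore, $\psi$ would have a finite limit $z^*$. But then $f(z^*)=\zeta^*$ and $f'(z^*)\ne0$, so $\psi$ continues past $\zeta^*$. Hence $\psi$ extends to all of $D$.

Thus $f$ has no singular values in $\{|\zeta|>K\}$, and $f\in\mathcal B$. This completes the proof of Theorem 1, and so of Theorem A. ∎

## 4. Complements

### Jumps between intervals

Omit the square in (4). The bound (5) still holds, and $f$ is still transcendental because $f(r)\ge\frac12e^{2g(r)}$ for $r\ge2$. The growth estimate, Step 2 up to (8), and Step 3 are unchanged. Now $u(g(r))$ has sign $(-1)^{n+1}$ for $r_n<r<r_{n+1}$. By (8), we obtain $f\in\mathcal B$ with
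$$\mathcal M(f)\cap\{|z|\ge2\}=[2,r_1]\cup[-r_2,-r_1]\cup[r_2,r_3]\cup[-r_4,-r_3]\cup\cdots.$$
So the discontinuities in Theorem A can also be realised by non-degenerate components, with finite order under the same summability condition.

### The least possible order

Let $\lambda=\inf\{p>0:\sum_{n\ge1}r_n^{-p}<\infty\}\in[0,\infty]$ be the exponent of convergence of the radii. We use three textbook facts [L, Chapter I]:

- The zeros of a non-zero entire function have exponent of convergence at most its order.
- For a canonical product, these two numbers are equal.
- The order of an entire function depends only on the moduli of its Taylor coefficients.

**Proposition 3.** *Every entire function satisfying (1) has order at least $\lambda$. If $\lambda<\infty$, then some transcendental entire function of order exactly $\lambda$, not necessarily in $\mathcal B$, satisfies (1).*

*Proof.* Suppose $f$ satisfies (1). The entire function
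$$h(z)=f(z)\overline{f(\bar z)}-f(-z)\overline{f(-\bar z)}$$
vanishes at each $r_n$ and is negative on $(r_1,r_2)$. So its order is at least $\lambda$. Its order is also at most that of $f$, which proves the first statement.

Now suppose $\lambda<\infty$, still with $R=2$. Let $P$ be the canonical product with zeros $r_n^2$, $n\ge1$, and put
$$v(z)=z^2P(z^2)^2=\sum_{k\ge1}v_kz^{2k},\qquad Q(z)=\prod_{j\ge1}\Big(1+\frac{z^2}{4^j}\Big).$$
These functions have orders $\lambda$ and $0$ respectively, and the $v_k$ are real. With $c_k=\frac14\operatorname{sgn}v_k$, define
$$F(z)=Q(z)\left(\sum_{k\ge1}|v_k|z^{2k}-\frac{v(z)}{4z}\right)=Q(z)\sum_{k\ge1}|v_k|z^{2k}\Big(1-\frac{c_k}z\Big).$$
Then $F$ is entire of order at most $\lambda$, and $F(\pm r)>0$ for $r\ge2$. It has infinitely many zeros, so it is transcendental.

Take $z$, $r$ and $s$ as in Step 2. Since $|s-c_k|\ge7r/8$, inequality (7) gives
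$$\left|\frac{1-c_k/z}{1-c_k/s}\right|^2\le1+\frac{y^2}{2r^2}.$$
Choose $a=2^j$, $j\ge1$, with $a\le r<2a$, so that $2ar/(a^2+r^2)\ge4/5$. Each factor of $Q(z)/Q(s)$ has modulus at most $1$. Keeping only the $j$-th factor,
$$\left|\frac{Q(z)}{Q(s)}\right|^2\le1-\frac{4a^2y^2}{(a^2+r^2)^2}\le1-\frac{y^2}{2r^2}.$$
Together these give $|F(z)|<F(s)$ when $y\ne0$. Finally, $F(-r)-F(r)=Q(r)v(r)/(2r)$ is non-negative and vanishes exactly at the $r_n$. So $F$ satisfies (1), and by the first statement its order is exactly $\lambda$. ∎

The first statement shows that the condition for finite order in Theorem 1 cannot be weakened if (1) is required. The second, applied to $r_n=2^{n+1}$, gives a transcendental entire function of order zero whose maximum modulus set has infinitely many discontinuities. Pardo-Simón and Sixsmith [PS1] asked whether such a function could have even one.
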